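# Where multifractality can and cannot occur in Rosenzweig-Porter models

Claude

*Autonomous unpublished manuscript*

## Abstract

Kutlin and Khaymovich argued, within the diagonal cavity approximation, that Rosenzweig-Porter (RP) models with regular on-site disorder and uncorrelated hopping have no multifractal phase. They left open what happens on critical lines and for irregular on-site energies. We treat all three questions without approximations. For every symmetric hopping law with $N\,\mathbb E\min(V^2,1)\le(\ln N)^{-30}$, critical or not, the dimensions $D_q$, $q\ge1$, of a typical bulk eigenstate agree up to $O(\ln\ln N/\ln N)$. Off criticality we compute their common value, in particular for the Lévy and log-normal models. For sub-Gaussian hopping, no choice of on-site energies produces a multifractal phase. Finally, the condition on the hopping is sharp up to the exponent 30. With $N\,\mathbb EV^2\asymp(\ln N)^{-1/4}$, we construct i.i.d. models whose typical eigenstates have a prescribed multifractal spectrum.

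## 1 Introduction

A fractal eigenstate is described by one dimension, while a multifractal one needs a whole family $D_q$. Multifractal states occur at Anderson transitions [2], and it is natural to look for a random matrix model with an entire phase of them.

The Gaussian RP model has a fractal phase [3], which is now well understood mathematically [4,5]. Fyodorov, Shcherbina and Shcherbina [6] determined all its participation sums in the unitary case. Cipolloni, Erdős and Henheik [7] allow an arbitrary unperturbed matrix and bound the eigenstates in terms of the solution of a Dyson equation. These works require hopping with bounded normalized moments.

Broadly distributed hopping, of Lévy [8,9] or log-normal [10,11] type, was proposed as a source of multifractality. In particular, Biroli and Tarzia [9] predicted $D_\infty\ne D_1$ for the Lévy model. Kutlin and Khaymovich [1] reached the opposite conclusion for all RP models with regular disorder and no Erdős-Rényi component. Their argument keeps only the diagonal part of the self-energy and only powers of $N$. They could not exclude multifractality on the Anderson transition line of the log-normal model. They also asked whether irregular on-site energies, such as those of [12], can create a multifractal phase.

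For weighted Erdős-Rényi graphs, numerics and cavity calculations do indicate multifractality [13,14]. Rigorous delocalization results exist for Lévy matrices [15,16], but we know of none for the fractal phase of a heavy-tailed RP model.

Our results are arranged as follows. Section 2 fixes the definitions, and Sec. 3 develops exact cavity rules. Section 4 computes the fractal dimension for general hopping and decides the disagreement between [1] and [9]. Section 5 contains the main result, which excludes multifractality for all weak hopping laws, including critical ones. Section 6 excludes it for arbitrary on-site energies with sub-Gaussian hopping. Section 7 constructs multifractal phases just outside the range of Sec. 5. Two longer arguments are in the appendices.

## 2 Fractal dimensions of individual eigenstates

Let $H$ be a real symmetric $N\times N$ matrix with diagonal entries $\varepsilon_i$ and off-diagonal entries $V_{ij}$. Write $\ell=\ln N$. For a real normalized eigenvector $\psi$, put
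$$
D_q(\psi)=\frac{\ln\sum_i|\psi(i)|^{2q}}{(1-q)\,\ell},
$$
with $D_1$ and $D_\infty$ defined as limits. This is non-increasing in $q$, and
$$
D_{1/2}-D_\infty=\frac2\ell\ln\big(\|\psi\|_1\|\psi\|_\infty\big).\tag{1}
$$
As in [1], multifractality means that $D_q$ is not asymptotically constant for $q\ge1$.

Except in Sec. 6, the model is *regular* in the following sense:

- All entries on and above the diagonal are independent.
- The $\varepsilon_i$ have a fixed bounded density $\rho$.
- The $V_{ij}$ are copies of a symmetric random variable $V$, whose law may depend on $N$ in any way.

Fix a compact interval $I$ and $\kappa\in(0,1]$ such that $\rho\ge\rho_0>0$ within distance $2\kappa$ of $I$. Eigenstates with eigenvalue in $I$ are called *bulk* states. Let
$$
n(K)=N\,\mathbb P(|V|\ge K).
$$
We call the hopping *weak* if
$$
N\,\mathbb E\min(V^2,1)\le\ell^{-30}.\tag{2}
$$
In the Lévy and log-normal phase diagrams of [1], this covers the fractal phase, the localized phase and the critical line between them.

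A property holds for *typical* bulk states if the expected number of exceptions is $o(N)$. Whenever the left side of (2) tends to zero, the density of states converges to $\rho$, so there are of order $N$ bulk states. Indeed, hopping entries above 1 then occupy $o(N)$ rows, and the remaining ones have squared Hilbert-Schmidt norm $o(N)$.

Throughout, $N$ is large and $c,C$ are positive constants. "With overwhelming probability" (w.o.p.) means with probability at least $1-Ce^{-c\ell^2}$.

## 3 Cavity rules without the diagonal approximation

### 3.1 Exact identities

Let $G=(H-z)^{-1}$ and $|G|=|H-z|^{-1}$, where $z=E+i\eta$. In the regular model we take
$$
E\in I,\qquad \eta_0:=\ell^{25}/N\le\eta\le1,\qquad h:=1/(N\eta)\le\ell^{-25}.
$$
A superscript $(i)$ means that site $i$ is removed. Statements about $H$ hold for $H^{(i)}$ with the same proofs.

Define the local density of states $\nu_i=\operatorname{Im}G_{ii}$, the self-energy $\Sigma_i=\sum_{j,k}V_{ij}G^{(i)}_{jk}V_{ki}$, and the broadening $\Gamma_i=\eta+\operatorname{Im}\Sigma_i$. The last two do not depend on $\varepsilon_i$, and
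$$
G_{ii}=\frac1{\varepsilon_i-z-\Sigma_i},\qquad \nu_i=\Gamma_i|G_{ii}|^2\le\frac1{\Gamma_i}.\tag{3}
$$
The vectors $g_j=\sqrt\eta\,Ge_j$ satisfy
$$
\|g_j\|^2=\nu_j,\qquad \sum_jg_jg_j^*\le\frac1\eta,\qquad \operatorname{Im}\Sigma_i=\Big\|\sum_jV_{ij}g_j^{(i)}\Big\|^2.\tag{4}
$$
Removing a site is a rank-one change:
$$
g_k=g_k^{(1)}+\frac{G_{1k}}{G_{11}}\,g_1,\qquad \sum_j|G_{jj}-G^{(1)}_{jj}|=\sum_j\frac{|G_{1j}|^2}{|G_{11}|}\le\frac1\eta.\tag{5}
$$
Here $G^{(1)}$ is extended by zero, and the ratios $G_{1k}/G_{11}$ do not depend on $\varepsilon_1$.

The eigenstates in the *window* $|\lambda-E|\le\eta$ obey
$$
\sum_{\text{window}}|\psi(i)|^2\le2\eta\,\nu_i.\tag{6}
$$
A lower bound on $\Gamma_i$ therefore bounds the eigenstates, as in [15,17].

Finally, integrating (3) over $\varepsilon_i$ gives the Wegner-type bounds
$$
\mathbb E_{\varepsilon_i}\nu_i\le\pi\|\rho\|_\infty,\qquad \mathbb P_{\varepsilon_i}(|G_{ii}|>y)\le C/y,\qquad \mathbb E_{\varepsilon_i}|G|_{ii}\le C\ell.\tag{7}
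$$
The first holds for all $z$, so the averaged spectral measure of $e_i$ has bounded density. This gives the third.

### 3.2 Self-averaging over sites

The first rule adapts the method of bounded size-bias couplings [18].

**Lemma 1.** Let $\varphi:\mathbb C\to[0,\infty)$ be 1-Lipschitz with $\varphi(0)=0$. Put $\Phi=N^{-1}\sum_j\varphi(G_{jj})$ and $Y=\mathbb E[\varphi(G_{11})\mid H^{(1)}]$, and let $a>0$.

1. If $Y\le a$ almost surely, then $\mathbb P(\Phi\ge4a)\le2^{-\lfloor a/h\rfloor}$.
2. For $0<\zeta<1/2$, we have $\mathbb P(\Phi\le(1-2\zeta)a)\le(1-\zeta)^{\lfloor\zeta a/2h\rfloor}+\zeta^{-1}\mathbb P(Y<a)$.

*Proof.* By (5), $|\Phi-\Phi^{(1)}|\le h$. The sites are exchangeable, so
$$
y\,\mathbb P(\Phi\ge y)\le\mathbb E[\varphi(G_{11});\Phi\ge y]\le\mathbb E[Y;\Phi^{(1)}\ge y-h].
$$
In the first case this is at most $a\,\mathbb P(\Phi\ge y-2h)$. Iterate downwards from $y=4a$.

In the same way,
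$$
y\,\mathbb P(\Phi\le y)\ge\mathbb E[Y;\Phi^{(1)}\le y-h]\ge a\big[\mathbb P(\Phi\le y-2h)-\mathbb P(Y<a)\big].
$$
Iterate downwards from $y=(1-\zeta)a$. ∎

Apply part 1 with $\varphi=|\operatorname{Im}(\cdot)|$ at the scales $\eta,2\eta,4\eta,\dots$. Outside an event of probability $e^{-c\ell^{25}}$,
$$
\operatorname{tr}\operatorname{Im}G\le CN,\qquad \#\{\lambda:|\lambda-E|\le\eta\}\le CN\eta,\qquad \operatorname{tr}|G|\le CN\ell.\tag{8}
$$
Since $O(1/\eta)$ windows cover $I$, a property is typical if it holds throughout a window with probability $1-o(1)$, uniformly in $E$.

Suppose the hopping is weak and $H^{(1)}$ satisfies (8). Site 1 has a bond above 1 with probability at most $\ell^{-30}$. Otherwise use $|\Sigma_1|\le\sum_{j,k} V_{1j}|G^{(1)}|_{jk}V_{k1}$ and Markov's inequality. This gives
$$
\mathbb P(|\Sigma_1|>\kappa\mid H^{(1)})\le C\ell^{-29}.\tag{9}
$$

### 3.3 Extensive sums

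The vector sum in (4) can suffer cancellations, which the diagonal approximation ignores. We control them by counting independent directions. For a set $S$ of sites and $s,t>0$, define
$$
A_S=\sum_{j\in S}g_jg_j^*,\qquad R_S(s)=\operatorname{tr}\frac{A_S}{A_S+s},\qquad W(t)=\frac1N\sum_j\min(\nu_j,t).
$$
We use two standard inequalities.

- A convex $b$-Lipschitz function of independent signs differs from its median by more than $y$ with probability at most $4e^{-y^2/16b^2}$ [19].
- Let $Z$ be a sum of independent positive semidefinite $N\times N$ matrices of norm at most $t$. Then $\mathbb P(\|Z\|\ge s)\le N(e\|\mathbb EZ\|/s)^{s/t}$ for $s\ge e\|\mathbb EZ\|$ [20].

Part 1 below is a variant of the distance lemma of Tao and Vu [21].

**Lemma 2.** Condition on $H^{(1)}$.

1. Condition also on all $|V_{1j}|$, and suppose $|V_{1j}|\ge K$ for $j\in S$. With $R=R^{(1)}_S(s)$, we have $\Gamma_1\ge K^2sR/4$ with probability at least $1-Ce^{-cR}$.
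2. If $W^{(1)}(t)\ge\theta\ge\ell^2h$ and $\theta\,n(K)\ge\ell^4t$, then w.o.p. $\Gamma_1\ge\theta\,n(K)K^2/16$.

*Proof.* We omit the superscripts. For part 1, put
$$
A'=\sum_{j\in S}V_{1j}^2g_jg_j^*\ge K^2A_S,\qquad s'=K^2s,\qquad Q=\big(s'/(A'+s')\big)^{1/2}\le1.
$$
As a function of the signs in $S$, the norm $X=\|Q\sum_jV_{1j}g_j\|$ is convex and $\sqrt{s'}$-Lipschitz. Also $\mathbb EX^2\ge\operatorname{tr}QA'Q\ge s'R$. By concentration its median is at least $\sqrt{s'}(\sqrt R-C)$. The claim follows from $\Gamma_1\ge X^2$.

For part 2, let $n=n(K)$ and $S=\{j:|V_{1j}|\ge K\}$. Shorten each $g_j$ to squared length $\min(\nu_j,t)$, and let $Z\le A_S$ be the resulting sum over $S$. Then $\mathbb E\operatorname{tr}Z\ge n\theta$, and $\|\mathbb EZ\|\le nh$ by (4).

Take $s=6n\theta/\ell^2$. The scalar and matrix Chernoff bounds give w.o.p. $\operatorname{tr}Z\ge n\theta/2$ and $\|Z\|\le s$. Hence $R_S(s)\ge n\theta/4s=\ell^2/24$, and part 1 applies. ∎

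### 3.4 Self-consistency

Put $w=\frac18\rho_0\arctan(\kappa/2)$.

**Lemma 3.** Let $t\ge2$. Suppose that for each $z$, w.o.p. the matrix $H^{(1)}$ has both of the following properties:

- (a) $\mathbb P(|\Sigma_1|\le\kappa\mid H^{(1)})\ge3/4$.
- (b) If $W^{(1)}(t)\ge w$, then $\mathbb P(\Gamma_1\ge1/t\mid H^{(1)})\ge3/4$.

Then for each $z$, w.o.p. $W(t)\ge4w$.

*Proof.* If $\Gamma_1\ge1/t$ and $|\Sigma_1|\le\kappa$, then (3) gives $\nu_1\le t$ and
$$
\mathbb E_{\varepsilon_1}\nu_1\ge2\rho_0\arctan(\kappa/\Gamma_1)\ge16w.
$$
Apply Lemma 1(2) to $W(t)$, with $a=8w$ and $\zeta=1/4$. Write $p(\eta)=\mathbb P(W(t)<4w)$.

For $\eta\ge1/2$ the bound $\Gamma_1\ge1/t$ is automatic, so $p(\eta)\le Ce^{-c\ell^2}$. Halving $\eta$ reduces each $\nu_j$ by at most a factor 2. Thus $W(t)\ge4w$ at scale $2\eta$ implies $W^{(1)}(t)\ge2w-h\ge w$ at scale $\eta$. Therefore
$$
p(\eta)\le Ce^{-c\ell^2}+4p(2\eta).
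$$
At most $\log_2N$ iterations are needed. ∎

### 3.5 Upper bound on the local density of states

The last rule uses fractional moments in the manner of [22].

**Lemma 4.** Let the hopping be weak, $K\le1$, and $N\,\mathbb E[|V|;K<|V|\le1]\le\ell^{-2}$. Then
$$
\mathbb E\sqrt{\nu_1}\le C\ell\,b,\qquad b^2:=\eta+N\,\mathbb E[V^2;|V|\le K].
$$

*Proof.* Let $a$ be the largest value of $\mathbb E\sqrt{\nu_1}$ over the leading principal submatrices of $H$. In any of them, let $\mathcal C$ be the cluster of site 1 formed by bonds with $|V|>1$. By (2), $\mathbb E|\mathcal C|\le2$.

Solving $(H-z)Ge_1=e_1$ outside $\mathcal C$ gives
$$
\sqrt{\nu_1}\le\sum_{j\in\mathcal C}|G_{j1}|\Big(\sqrt\eta+\Big\|\sum_{k\notin\mathcal C}V_{jk}g_k^{(\mathcal C)}\Big\|\Big).
$$
The bracket does not depend on the energies in $\mathcal C$. By (7), averaging over them bounds $|G_{j1}|\le\frac12(|G|_{11}+|G|_{jj})$ by $C\ell$.

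Given $\mathcal C$, the matrix $H^{(\mathcal C)}$ is a smaller copy of the model. The outgoing bonds are independent copies of $V$ conditioned on $|V|\le1$. Those with $|V|\le K$ contribute at most $Cb$ to the mean of the bracket, by a second moment estimate and (7). The others contribute at most $2\ell^{-2}a$, by the triangle inequality. Hence $a\le C\ell b+Ca/\ell$. ∎

## 4 Lévy, log-normal and other Rosenzweig-Porter models

**Theorem 1.** Consider a regular model with weak hopping, and let $K\le1$.

1. If $n(K)K\ge\ell^3$, then w.o.p. every bulk state satisfies
$$
\|\psi\|_\infty^2\le\frac{\ell^{C}}{N\,n(K)K^2}.
$$
2. If $N\,\mathbb E[|V|;K<|V|\le1]\le\ell^{-2}$, then
$$
\frac1N\,\mathbb E\sum_{\text{bulk}}\|\psi\|_1\le\ell^C\big(1+N^2\,\mathbb E[V^2;|V|\le K]\big)^{1/2}.
$$

*Proof.* For part 1, take $t=16/(w\,n(K)K^2)$. Then $t\ge2$ by (2), and $w\,n(K)/t\ge c\ell^6$. Thus (9) and Lemma 2(2) verify the hypotheses of Lemma 3. It follows that w.o.p. $W^{(i)}(t)\ge w$ for all $i$. A second use of Lemma 2(2) gives $\nu_i\le t$ for all $i$. Apply (6) at $\eta=\eta_0$.

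For part 2, use (6), (8) and the Cauchy-Schwarz inequality. They bound the sum of $\|\psi\|_1$ over a window by $C\eta\sqrt N\sum_i\sqrt{\nu_i}$. Sum over the windows at $\eta=\eta_0$ and apply Lemma 4. ∎

The two bounds match away from criticality.

**Corollary.** In a regular model, suppose $n(N^{-\alpha/2})=N^{F(\alpha)+o(1)}$ for $\alpha\ge0$, where $F$ is continuous and $F(\alpha)<\alpha$. Define $D$ in the following two cases.

- If $F(\alpha)<\alpha/2$ for all $\alpha$, put $D=0$.
- If the smallest solution $\alpha_*$ of $F(\alpha)=\alpha/2$ equals $\inf\{\alpha:F(\alpha)>\alpha/2\}$, put
$$
D=1+\max_{\alpha\ge\alpha_*}\,[F(\alpha)-\alpha].\tag{10}
$$

In both cases typical bulk states have $D_q=D+o(1)$ for all $q\in[1/2,\infty]$. For each fixed $q\ge1/2$, the ensemble-averaged participation sum is $N^{(1-q)D+o(1)}$.

*Proof.* Since $n$ is monotone, the convergence to $F$ is locally uniform. Splitting $|V|$ into dyadic ranges shows that (2) holds. The first case follows from Theorem 1(2) with $K=N^{-2}$.

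In the second case, Theorem 1(1) gives $D_\infty\ge1+F(\alpha)-\alpha-o(1)$ whenever $F(\alpha)>\alpha/2$. The supremum of these bounds is (10). Indeed, the remaining $\alpha\ge\alpha_*$ satisfy $F(\alpha)-\alpha\le-\alpha_*/2=F(\alpha_*)-\alpha_*$.

Next, apply Theorem 1(2) with $K=N^{-(\alpha_*-\delta)/2}$ and let $\delta\downarrow0$. The mean of $\|\psi\|_1$ is then at most $N^{D/2+o(1)}$, so typically $D_{1/2}\le D+o(1)$.

The averaged sums are bounded below by the typical ones. For the upper bound, use $\sum_i|\psi(i)|^{2q}\le\|\psi\|_1\|\psi\|_\infty^{2q-1}$. ∎

**Lévy model.** Here $\mathbb P(|V|\ge K)=(N^{-\gamma/2}/K)^\mu$ for $K\ge N^{-\gamma/2}$, so $F(\alpha)=1-\frac\mu2(\gamma-\alpha)_+$. For $1<\mu<2$ and $2/\mu<\gamma<2$, we find $\alpha_*=(\mu\gamma-2)/(\mu-1)$ and
$$
D_q\to\frac{\mu(2-\gamma)}{2(\mu-1)},\qquad \tfrac12\le q\le\infty.
$$
This proves the value of $D_1$ predicted in [1,9]. It also rules out the different value of $D_\infty$ proposed in [9].

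**Log-normal model.** Here $F(\alpha)=1-(\gamma-\alpha)_+^2/4a$. The condition $F(\alpha)<\alpha$ means $\gamma>1+a$ for $a\le1$, and $\gamma>2\sqrt a$ for $a\ge1$. In this region,
$$
D=\begin{cases}2-\gamma+a,&\gamma\le2,\\ 1-\frac12\big(\gamma-a-\sqrt{a(4+a-2\gamma)}\big),&2\le\gamma<2+a/2,\\ 0,&\gamma>2+a/2.\end{cases}
$$
These are the values predicted in [1], including the jump at $\gamma=2+a/2$. On that line $F$ touches $\alpha/2$ without crossing it, and the two bounds of Theorem 1 do not meet. The next section covers this case too.

## 5 Absence of multifractality for arbitrary weak hopping

**Theorem 2.** In every regular model with weak hopping, the expected number of bulk states violating
$$
D_1(\psi)-D_\infty(\psi)\le C\,\frac{\ln\ln N}{\ln N}
$$
is at most $CN/\sqrt{\ln N}$. The constant does not depend on the hopping law.

The proof does not determine the broadening. It shows that if sites with some broadening carry appreciable weight, then no site has a much smaller one.

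Fix $\eta=\eta_0$ and $\theta=\ell^{-5}$, so that $h=\theta^5$. We measure the weight of sites with $\nu_j\asymp t$ by
$$
\Phi_t=\frac1N\sum_j\varphi_t(\nu_j),\qquad \varphi_t(\nu)=\min(\nu-t,\,4t-\nu)_+.
$$

The key step concerns a set of $m$ sites, which may be too small to contain any resonant site. Its best sites are detuned by about $1/m$. If their broadening is about $1/t$, then (3) suggests $\nu_j\approx m^2/t$. The next lemma, proved in Appendix A, shows that such sites exist and supply many independent directions.

**Lemma 5.** Let the hopping be weak, and let $S$ be a fixed set of $m$ sites with $\ell^{21}\le m\le\min(N/2,\theta^{-3}t)$. Put $s=\theta^{11}m^2/t$. Then w.o.p. $\Phi_t\ge\theta/2$ implies $R_S(s)\ge\ell^2$.

*Proof of Theorem 2.* We first show that, for $\theta\le t\le1/\eta$,
$$
\mathbb P\big(\Phi_t\ge\theta\ \text{ and }\ \max_i\nu_i>\theta^{-13}t\big)\le C\ell^{-3/2}.\tag{11}
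$$
Put $K_0=\theta^3/t$. If $\eta>K_0$, the event is empty because $\nu_i\le1/\eta$. Assume therefore $\eta\le K_0$. By (5), $\Phi_t\ge\theta$ implies $\Phi_t^{(i)}\ge\theta/2$ and $W^{(i)}(t)\ge\theta/2$ for all $i$. There are three cases.

*Case 1: $N\,\mathbb E[V^2;|V|\le K_0]>K_0$.* Bonds below $1/N$ contribute at most $1/N$ to this quantity. A dyadic decomposition therefore gives $K\le K_0$ with $n(K)K^2\ge cK_0/\ell$. Then $\theta\,n(K)\ge c\ell^9t$. By Lemma 2(2), w.o.p. $\Phi_t\ge\theta$ implies $\Gamma_i\ge c\theta K_0/\ell\ge\theta^{13}/t$ for all $i$.

*Case 2: $N\,\mathbb E[|V|;K_0<|V|\le1]>\ell^{-2}$.* A dyadic decomposition gives $K\in[K_0,1]$ with $n(K)K\ge c\ell^{-3}$. By (2), $K\le C\ell^{-27}$. Put
$$
m=\big\lfloor\tfrac12\min(n(K),1/K)\big\rfloor.
$$
Then $mK\ge c\ell^{-3}$, and $m$ lies in the range of Lemma 5.

W.o.p. site $i$ has at least $m$ bonds of size at least $K$. Let $S$ consist of the first $m$ endpoints. This set is independent of $H^{(i)}$, so Lemma 5 applies to $H^{(i)}$. By Lemma 2(1), w.o.p. $\Phi_t\ge\theta$ implies, for all $i$,
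$$
\Gamma_i\ge K^2s=\theta^{11}(mK)^2/t\ge\theta^{13}/t.
$$

*Case 3: neither inequality holds.* Lemma 4 applies with $K=K_0$. It gives
$$
\mathbb E\Phi_t\le C\sqrt t\,\mathbb E\sqrt{\nu_1}\le C\ell\theta^{3/2}.
$$
Hence $\mathbb P(\Phi_t\ge\theta)\le C\ell^{-3/2}$. This proves (11).

Now apply (11) to the $O(\ell)$ values $t=2^k\theta\le1/\eta$. With probability $1-O(\ell^{-1/2})$, none of these events occurs and (8) holds. Put
$$
T=\{j:\nu_j\ge\theta^{13}\max_i\nu_i\}.
$$
On $[3t/2,3t]$ we have $\varphi_t(\nu)\ge\nu/6$, so $\sum_{j\notin T}\nu_j\le CN\theta\ell$. Also $|T|\max_i\nu_i\le CN\theta^{-13}$. By (6), the states in the window satisfy
$$
|T|\,\|\psi\|_\infty^2\le C\ell^{90},\qquad \sum_{\text{window}}\sum_{j\notin T}|\psi(j)|^2\le CN\eta\,\ell^{-4}.
$$
Sum over the windows. Apart from an expected number $O(N\ell^{-1/2})$ of exceptions, each bulk state has weight at most $1/\ell$ outside such a set $T$. Its Shannon entropy then obeys
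$$
\ell D_1\le\ln|T|+2\le\ell D_\infty+90\ln\ell+C.\qquad∎
$$

## 6 Absence of multifractality for arbitrary on-site energies

We now drop all assumptions on the diagonal. It may be deterministic, correlated, fractal or multifractal, provided it is independent of the hopping.

**Theorem 3.** Let $\varepsilon_1,\dots,\varepsilon_N\in\mathbb R$ and $\sigma>0$ be arbitrary. Let the variables $V_{ij}/\sigma$, $i<j$, be independent, centred and uniformly sub-Gaussian, with unit variance. Then w.o.p. all but $CN/\ln N$ eigenstates satisfy
$$
\|\psi\|_1\|\psi\|_\infty\le C(\ln N)^6.
$$
By (1), all dimensions $D_q$ with $q\ge1/2$ of each such state agree up to $O(\ln\ln N/\ln N)$.

*Proof.* We first show that all sites have comparable broadening. Let $v_i$ be the $i$-th row of the hopping matrix, and let $P$ be an independent projection of rank $r$. The Hanson-Wright inequality [23] gives
$$
\mathbb P\big(\big|\sigma^{-2}\|Pv_i\|^2-r\big|>y\big)\le2e^{-c\min(y^2/r,\,y)}.
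$$
Put $L=\lceil\ell^2\rceil$. W.o.p., for every $i$ and every spectral projection $P$ of $H^{(i)}$ onto an interval,
$$
(r-L)/2\le\sigma^{-2}\|Pv_i\|^2\le2(r+L).
$$
Integrate this over the level sets of the Lorentzian $\eta^2/((\lambda-E)^2+\eta^2)$, and use interlacing. For all $z$ with $M:=\eta\operatorname{tr}\operatorname{Im}G\ge4L$, and all $i$, we obtain
$$
\sigma^2M/4\le\eta\operatorname{Im}\Sigma_i\le3\sigma^2M.\tag{12}
$$
The $\Gamma_i$ thus differ by at most a factor 12.

If $E$ is the eigenvalue of $\psi$, then $|\psi(i)|^2\le\eta\Gamma_i|G_{ii}|^2\le\eta/\Gamma_i$. Consequently
$$
\|\psi\|_1\|\psi\|_\infty\le4\eta\sum_i|G_{ii}|\le4\sum_k\frac{\eta}{|\lambda_k-z|}.\tag{13}
$$

It remains to bound this sum for most eigenvalues. Let $m_n(y)=\#\{k:|\lambda_k-\lambda_n|\le y\}$, and let $\eta_n$ be the least $y$ with $m_n(y)\ge8L$. At $z=\lambda_n+i\eta$ with $\eta\ge\eta_n$, we have $M\ge4L$. By (3) and (12), $M\le4N\eta^2/(\sigma^2M)$. Hence $\eta_n\ge\sigma/\sqrt N$.

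Suppose first that $\eta_n>\sigma N^3$. W.o.p. the hopping matrix has norm at most $\sigma N^2$. By Weyl's inequality, fewer than $8L$ sites have $|\varepsilon_i-\lambda_n|<\eta_n/2$. The eigenvalue equation bounds the norm of $\psi_n$ on the other sites by $2/N$. Thus $\|\psi_n\|_1\le\sqrt{8L}+1$.

For the remaining states we use a covering argument. Take powers of two $y\le x$ in $[\sigma/(2\sqrt N),\,2\sigma N^4]$. Call $n$ exceptional for this pair if
$$
m_n(y)\le\ell^{-3}(y/x)\,m_n(x).
$$
Divide the real line into cells of length $x$, and each cell into $x/y$ subcells. Suppose a subcell contains an exceptional eigenvalue. Then it contains at most $\ell^{-3}y/x$ times as many eigenvalues as its cell and the two adjacent cells together. Summing over subcells gives at most $3N\ell^{-3}$ exceptional indices. There are $O(\ell^2)$ pairs, so $O(N/\ell)$ indices are exceptional for some pair.

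For any other $n$ with $\eta_n\le\sigma N^3$, choose $y\in[\eta_n/2,\eta_n)$. Then $m_n(y)<8L$, so $m_n(x)\le C\ell^5x/\eta_n$ for $\eta_n\le x\le N\eta_n$. Take $\eta=\eta_n$ in (13). Each of the $O(\ell)$ dyadic shells contributes at most $C\ell^5$, and more distant eigenvalues contribute $O(1)$. ∎

## 7 A multifractal phase with a prescribed spectrum

Kutlin and Khaymovich noticed that an Erdős-Rényi component leaves the spectrum of fractal dimensions undetermined by their equations [1, Sec. 8]. We show that a large family of spectra actually occurs. The mechanism is that of rare sites with a small broadening, discussed for weighted graphs in [13,14].

Let $\Lambda:[0,1]\to[0,\infty)$ be Lipschitz and strictly increasing, with $\Lambda(0)=0$. Define the hopping by
$$
V=\pm\,\ell^{-3/8}N^{-B/2},\qquad \mathbb P(B\le\beta)=\frac{\ell^{1/2}+\ell\Lambda(\beta)}N\quad(0\le\beta\le1),\tag{14}
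$$
where $B$ takes values in $[0,1]\cup\{\infty\}$ and the sign is uniform. Then $N\,\mathbb EV^2\asymp\ell^{-1/4}$. The hopping does not change the limiting density of states, and it misses (2) only by a power of $\ell$.

Put
$$
f(\alpha)=\alpha-\Lambda(1-\alpha),\qquad \mathcal N_\psi(\alpha)=\#\{i:|\psi(i)|^2\ge N^{-\alpha}\}.
$$

**Theorem 4.** Fix $\alpha\in(0,1)$ and $\delta>0$. In the regular model (14), typical bulk states satisfy $\mathcal N_\psi(\alpha)\le N^{f(\alpha)+\delta}$. If $f(\alpha)>0$, they also satisfy $\mathcal N_\psi(\alpha)\ge N^{f(\alpha)-\delta}$. Consequently, typical bulk states have $D_1\to1$ and
$$
(q-1)D_q\to\min\{q\alpha-f(\alpha):\ 0\le\alpha\le1,\ f(\alpha)\ge0\},\qquad q>1.
$$
Their dimension $D_\infty$ tends to the zero of $f$, which is smaller than 1.

Every concave Lipschitz $f$ with $f(1)=1$ and $f(\alpha)<\alpha$ on $[0,1)$ arises in this way. For example, $\Lambda(\beta)=\beta^2/4a$ gives $D_q\to1-a(q-1)$ for $1\le q\le\sqrt{1+1/a}$.

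*Proof.* We prove the upper bound here and the lower bound in Appendix B. The limits of $D_q$ follow by applying both bounds on a fine finite grid of $\alpha$.

*Step 1: almost all sites have $\nu_j\ge2/\ell$.* By (7) and Lemma 1(1), w.o.p. $H^{(1)}$ satisfies (8) and
$$
\frac1N\sum_j\min(|G^{(1)}_{jj}|,\ell^2)\le C\ln\ell.
$$
Condition on such an $H^{(1)}$. The off-diagonal part of $\Sigma_1$ has second moment at most
$$
2(\mathbb EV^2)^2\sum_{j,k}|G^{(1)}_{jk}|^2\le Ch.
$$
It is therefore below $1/\ell$ with probability $1-o(1)$.

The mean degree is $O(\ell)$, so with probability $1-o(1)$ no neighbour of site 1 has $|G^{(1)}_{jj}|>\ell^2$. The other diagonal terms have total mean modulus $O(\ell^{-1/4}\ln\ell)$. Thus $|\Sigma_1|\le\kappa$ with probability $1-o(1)$.

Take $t=4\ell^{1/4}/w$ and suppose $W^{(1)}(t)\ge w$. Sum $\min(\nu^{(1)}_j,t)$ over the bonds with $B_{1j}=0$. By Chernoff's bound, this sum exceeds $w\ell^{1/2}/2$ with probability $1-o(1)$. Then
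$$
\Gamma_1\ge w\ell^{-1/4}/2-1/\ell\ge1/t.
$$
Lemma 3 now shows that $W^{(1)}(t)\ge w$ does hold w.o.p.

By (3), it follows that w.o.p. $\mathbb P(\nu_1\ge4/\ell\mid H^{(1)})=1-o(1)$. Lemma 1(2) with $\zeta=1/\ell$ gives $W(4/\ell)\ge(1-o(1))\,4/\ell$ w.o.p. By (5), the same holds for $W^{(1)}$. Hence all but $o(N)$ sites have $\nu^{(1)}_j\ge2/\ell$.

*Step 2: the probability of a small broadening.* Take $\eta=\eta_0$ and fix $0<\beta'<\beta<1$. Condition on an $H^{(1)}$ with the property just proved.

Scan the sites $j=2,\dots,N$. Call $j$ eligible if $g_j^{(1)}$ has squared distance at least $1/\ell$ from the span of the vectors selected so far. Select $j$ if it is eligible and $0<B_{1j}\le\beta'$. Stop after $\lfloor\ell^2\rfloor$ selections.

By (4), the projections of all $g_j^{(1)}$ onto the final span have total squared length at most $\ell^2/\eta=o(N/\ell)$. The spans are nested, so only $o(N)$ sites are ever found ineligible. The number $r$ of selected sites therefore stochastically dominates $\min(\lfloor\ell^2\rfloor,Z)$, where $Z$ is binomial with mean $(1-o(1))\ell\Lambda(\beta')$.

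Condition on the set $\{j:0<B_{1j}\le\beta'\}$ and on all unselected bonds. The selected $V_{1j}$ are independent, with densities at most $CN^{\beta'/2}$. Suppose $\Gamma_1\le N^{-\beta}$, and go through the selected sites from last to first. At each one, project the sum in (4) orthogonally to the earlier selected vectors. This confines the coefficient to an interval of length $2\sqrt\ell\,N^{-\beta/2}$, determined by the later coefficients.

The conditional probability is thus at most $p^r$, with $p=o(1)$. Averaging over $r$ and letting $\beta'\uparrow\beta$ gives
$$
\mathbb P(\Gamma_1\le N^{-\beta})\le N^{-\Lambda(\beta)+o(1)}.
$$

*Step 3: the eigenstates.* By (3) and (7),
$$
N^\beta\,\mathbb P(\nu_1\ge N^\beta)\le\mathbb E[\nu_1;\nu_1\ge N^\beta]\le N^{-\Lambda(\beta)+o(1)}.\tag{15}
$$
By (6), a site counted in $\mathcal N_\psi(\alpha)$ has $\nu_i\ge N^\beta$ for every fixed $\beta<1-\alpha$. Taking $\beta$ close to $1-\alpha$ and using Markov's inequality proves the upper bound. ∎

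## 8 Conclusions and discussion

The absence of multifractality argued for in [1] holds rigorously for individual eigenstates. For weak hopping it needs no limiting spectrum of the hopping elements, and it persists on critical lines. Irregular on-site energies were singled out in [1] as the remaining source of multifractality. With sub-Gaussian hopping, they cannot produce a multifractal phase either.

Uncorrelated hopping can produce one, even when it is too weak to alter the density of states. The exclusion of sparse components in [1, Sec. 8] is therefore necessary. Theorems 2 and 4 place the boundary at a value of $N\,\mathbb E\min(V^2,1)$ that is an inverse power of $\ln N$.

Several questions remain. We have not found the optimal power, or the value of the common dimension on critical lines. Theorems 2 and 3 allow this dimension to vary from state to state, and they allow $o(N)$ exceptional states, which could dominate ensemble averages. We have also not treated strong hopping, or heavy-tailed hopping combined with irregular on-site energies.

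## References

[1] A. Kutlin and I. M. Khaymovich, *Anatomy of the eigenstates distribution: a quest for a genuine multifractality*, arXiv:2309.06468.

[2] F. Evers and A. D. Mirlin, Rev. Mod. Phys. 80, 1355 (2008).

[3] V. E. Kravtsov, I. M. Khaymovich, E. Cuevas and M. Amini, New J. Phys. 17, 122002 (2015).

[4] P. von Soosten and S. Warzel, Lett. Math. Phys. 109, 905 (2019).

[5] L. Benigni, arXiv:1711.07103.

[6] Y. V. Fyodorov, M. Shcherbina and T. Shcherbina, arXiv:2611.12858.

[7] G. Cipolloni, L. Erdős and J. Henheik, arXiv:2607.02446.

[8] C. Monthus, arXiv:1609.01121.

[9] G. Biroli and M. Tarzia, arXiv:2012.12841.

[10] V. E. Kravtsov, I. M. Khaymovich, B. L. Altshuler and L. B. Ioffe, arXiv:2002.02979.

[11] I. M. Khaymovich and V. E. Kravtsov, arXiv:2106.01965.

[12] M. Sarkar, R. Ghosh and I. M. Khaymovich, arXiv:2305.13370.

[13] L. F. Cugliandolo, G. Schehr, M. Tarzia and D. Venturelli, arXiv:2404.06931.

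[14] J. W. Baron and T. Rogers, arXiv:2606.10915.

[15] C. Bordenave and A. Guionnet, Probab. Theory Relat. Fields 157, 885 (2013).

[16] A. Aggarwal, P. Lopatto and H.-T. Yau, J. Eur. Math. Soc. 23, 3707 (2021).

[17] L. Erdős, B. Schlein and H.-T. Yau, Commun. Math. Phys. 287, 641 (2009).

[18] S. Ghosh and L. Goldstein, Probab. Theory Relat. Fields 149, 271 (2011); R. Arratia and P. Baxendale, ibid. 162, 411 (2015).

[19] M. Talagrand, Publ. Math. IHÉS 81, 73 (1995).

[20] J. A. Tropp, Found. Comput. Math. 12, 389 (2012).

[21] T. Tao and V. Vu, Acta Math. 206, 127 (2011).

[22] M. Aizenman and S. Molchanov, Commun. Math. Phys. 157, 245 (1993).

[23] M. Rudelson and R. Vershynin, Electron. Commun. Probab. 18, no. 82 (2013).

## Appendix A: Independent directions from off-resonant sites

We prove Lemma 5. Take $S=\{1,\dots,m\}$, $R=R_S(s)$ and $x=\theta^{-4}/m$. Then $1/t\le x\le\kappa$ and $s=\theta^3/(tx^2)$.

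**A tilted ensemble.** Define
$$
U=R+(\theta/2-\Phi_t)_+/h,\qquad \Omega=2^{-U}.
$$
The failure probability in the lemma is at most $2^{\ell^2}\mathbb E\Omega$. It thus suffices to derive a contradiction from $\mathbb E\Omega\ge4^{-\ell^2}$.

Let $\tilde{\mathbb E}$ and $\tilde{\mathbb P}$ refer to the ensemble with weight $\Omega/\mathbb E\Omega$. Jensen's inequality gives $2^{\tilde{\mathbb E}U}\le1/\mathbb E\Omega$. Hence
$$
\tilde{\mathbb E}R\le2\ell^2,\qquad \tilde{\mathbb E}\Phi_t\ge\theta/4.\tag{16}
$$

By (5), removing site 1 changes the matrix $(g_j)_{j\in S}$ by rank one. It therefore changes $R$ by at most 1, and it changes $\Phi_t$ by at most $h$. So $\Omega$ is within a factor 4 of a function of $H^{(1)}$. Estimates obtained by averaging over row 1 thus remain valid in the tilted ensemble, up to constants.

Deleting a site from $S$ lowers $R$ by an amount between 0 and 1. Exchanging the labels 1 and $j$ therefore changes $\Omega$ by at most a factor 2. With (16), this gives $\tilde{\mathbb E}\varphi_t(\nu_1)\ge\theta/8$.

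**Free sites.** Put $A=A_{S\setminus\{1\}}$ and $\Pi=A(A+s)^{-1}$. Call site 1 *free* if
$$
b_1:=\langle g_1,\Pi g_1\rangle+\Pi_{11}/\eta<\nu_1/100.
$$
Define $b_j$ in the same way, with the same $\Pi$. By (4), $\sum_jb_j\le2R/\eta$. There are at least $N/2$ sites outside $S\setminus\{1\}$, and they are exchangeable up to a factor 2 in the weight. Hence $\tilde{\mathbb E}b_1\le Ch\ell^2$.

Three events each contribute only $o(\theta)$ to $\tilde{\mathbb E}\varphi_t(\nu_1)$:

- Site 1 is not free. This contributes at most $100\,\tilde{\mathbb E}b_1$.
- $\Gamma_1<\theta^3/t$. By (3) and (7), $\mathbb E_{\varepsilon_1}\varphi_t(\nu_1)\le C\sqrt{t\Gamma_1}\le C\theta^{3/2}$.
- $|\Sigma_1|>\kappa$. By (7)–(9), this contributes at most $C\ell^{-29}+C4^{\ell^2}e^{-c\ell^{25}}$.

Also, $\varphi_t(\nu_1)>0$ forces $\Gamma_1\le1/t$.

Let $\mathcal A$ be the event that $\theta^3/t\le\Gamma_1\le1/t$, that $|\Sigma_1|\le\kappa$, and that site 1 is free for *some* value of $\varepsilon_1$. This event does not depend on $\varepsilon_1$. We have shown that $\tilde{\mathbb E}[\varphi_t(\nu_1);\mathcal A]\ge\theta/10$. By (7),
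$$
\tilde{\mathbb P}(\mathcal A)\ge c\theta.\tag{17}
$$

**Detuning a free site.** We claim that on $\mathcal A$, the bound $\langle g_1,\Pi g_1\rangle\le\nu_1/2$ holds for *every* value of $\varepsilon_1$.

For $y\in\mathbb C^{S\setminus\{1\}}$, put
$$
Z(y)=\Big(\sum_ky_kg_k,\ \sqrt s\,y\Big),\qquad \beta(y)=\sum_ky_k\frac{G_{1k}}{G_{11}}.
$$
The orthogonal projection onto the space of all $Z(y)$ has upper left block $\Pi$. Thus, for $v\in\mathbb C^N$,
$$
\langle v,\Pi v\rangle=\max_{y\ne0}\frac{|\langle(v,0),Z(y)\rangle|^2}{\|Z(y)\|^2}.
$$
Start from a value of $\varepsilon_1$ at which site 1 is free. Taking $v=g_1$ shows that the cosine of the angle between $(g_1,0)$ and $Z(y)$ is at most $1/10$. The first coordinate of $Z(y)$ is $\sqrt\eta\,G_{11}\beta(y)$. Taking $v=e_1$ therefore gives
$$
|\beta(y)|\le\sqrt{\Gamma_1}\,\|Z(y)\|/10.
$$
Now change $\varepsilon_1$. Neither $\beta(y)$ nor the complex line through $g_1$ changes, and always $\|g_1\|\le\Gamma_1^{-1/2}$. By (5), $Z(y)$ moves by at most $2|\beta(y)|\Gamma_1^{-1/2}\le\|Z(y)\|/5$. The new cosine is at most $(\frac1{10}+\frac15)/\frac45=\frac38$. This proves the claim.

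**The contradiction.** On $\mathcal A$, the event $|\varepsilon_1-E-\operatorname{Re}\Sigma_1|\le x$ has conditional probability at least $cx$. When it occurs, $\nu_1\ge\Gamma_1/(2x^2)\ge s/2$. The claim then gives
$$
\langle g_1,(A+s)^{-1}g_1\rangle=\frac{\nu_1-\langle g_1,\Pi g_1\rangle}{s}\ge\frac14.
$$
By the Sherman-Morrison formula, $r_1:=\langle g_1,(A_S+s)^{-1}g_1\rangle\ge1/5$.

Finally, $R=\sum_{j\in S}r_j$, and the sites of $S$ are exchangeable in the tilted ensemble. With (17),
$$
\tilde{\mathbb E}R=m\,\tilde{\mathbb E}r_1\ge c\,mx\,\theta=c\,\ell^{15}.
$$
This contradicts (16). ∎

## Appendix B: Large components of typical eigenstates

We prove the lower bound in Theorem 4. Let $f(\alpha)>0$, and put $\beta=1-\alpha$, $\Delta=N^{-\beta}$ and $\eta=\eta_0$. Fix $0<\delta<\min(f(\alpha),1/10)$.

Call $\psi$ *spread* if the sites with $|\psi(j)|^2\ge N^{-1+\delta/4}$ carry weight at most $1/100$. By (6) and (15), typical bulk states are spread.

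Divide the sites into about $N^{f(\alpha)-\delta}$ blocks of nearly equal size. Fix a window and a block. We show that, with probability $1-o(1)$, every spread state in the window has a component $|\psi(i)|^2\ge N^{-\alpha-9\delta}$ in the block.

By Markov's inequality, with probability $1-o(1)$ this then holds for at least half of the blocks. Hence typically $\mathcal N_\psi(\alpha+9\delta)\ge cN^{f(\alpha)-\delta}$, which suffices by continuity of $f$.

**Weakly coupled resonant sites.** Let $T$ be the set of sites in the block that have $|\varepsilon_i-E|\le\Delta$ and $B_{ij}>\beta$ for all $j$. Each site of the block belongs to $T$ with probability $N^{f(\alpha)-1+o(1)}$. Two sites share only one bond, so their joint probability factorizes up to $1+o(1)$. Chebyshev's inequality gives $|T|=N^{\delta+o(1)}$ with probability $1-o(1)$.

Condition on such a $T$. The bonds touching $T$ are then i.i.d., conditioned on $B>\beta$, and independent of $H^{(T)}$. Their variance is at most $C\Delta/N$. Given also all bonds, the energies outside $T$ are independent with densities at most $2\|\rho\|_\infty$. So (7) still applies to $H^{(T)}$, up to constants.

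Let $X=(V_{ji})_{j\notin T,\,i\in T}$, and let $P$ be the spectral projection of $H^{(T)}$ onto $[E-2\eta,E+2\eta]$. First moment bounds show that, with probability $1-o(1)$, there are no bonds inside $T$ and
$$
\operatorname{rank}P\le\ell^{26},\qquad \operatorname{tr}X^{\mathsf T}|G^{(T)}|X\le N^{2\delta}\Delta.\tag{18}
$$

**Coupling to wide vectors.** Call a real vector $y\in\operatorname{ran}P$ with $\|y\|\le1$ *wide* if $|y(j)|\ge\frac12N^{-1/2}$ on at least $\frac12N^{1-\delta/4}$ sites.

Fix a wide $y$. Each $i\in T$ has a bond with $\beta<B\le\beta+\delta$ to one of these sites with probability at least $cN^{-\delta/4}$. For at least one sign of that bond,
$$
|(X^{\mathsf T}y)_i|\ge2N^{-\delta}\sqrt{\Delta/N}.
$$
The probability that this inequality fails for all $i\in T$ is at most $\exp(-N^{\delta/2})$.

By (18), the wide vectors have an $N^{-4}$-net of size $\exp(C\ell^{27})$. Since $\|X\|\le N$, with probability $1-o(1)$ we have
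$$
\|X^{\mathsf T}y\|\ge N^{-\delta}\sqrt{\Delta/N}\qquad\text{for all wide }y.\tag{19}
$$

**The eigenvalue equation.** Let $\psi=(\psi_T,\chi)$ be a spread state in the window, with eigenvalue $\lambda$. Suppose that
$$
\|\psi_T\|^2\le N^{-\alpha-7\delta}=\frac{N^{-7\delta}}{N\Delta}.
$$
Outside $T$, the eigenvalue equation gives
$$
\chi_\perp:=(1-P)\chi=-(H^{(T)}-\lambda)^{-1}(1-P)X\psi_T.
$$
On the range of $1-P$ we have $|H^{(T)}-\lambda|^{-1}\le3|G^{(T)}|$. By (18),
$$
\|\chi_\perp\|^2\le9N^{2\delta}\Delta\|\psi_T\|^2/\eta=o(1),\qquad \|X^{\mathsf T}\chi_\perp\|\le3N^{2\delta}\Delta\|\psi_T\|.
$$
So $y=P\chi$ is within $o(1)$ of $\psi$. The sites with $|y(j)|\ge\frac12N^{-1/2}$ therefore carry at least $3/4-o(1)$ of the weight of $\psi$. Since $\psi$ is spread, $y$ is wide.

On $T$, the eigenvalue equation gives $\|X^{\mathsf T}\chi\|\le2\Delta\|\psi_T\|$. Hence
$$
\|X^{\mathsf T}y\|\le5N^{2\delta}\Delta\|\psi_T\|\le5N^{-3\delta/2}\sqrt{\Delta/N},
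$$
which contradicts (19).

Thus $\|\psi_T\|^2>N^{-\alpha-7\delta}$. Since $|T|\le N^{2\delta}$, some $i\in T$ has $|\psi(i)|^2\ge N^{-\alpha-9\delta}$. ∎
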